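\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\Window}{\textsc{Window}}
\newcommand{\Lift}{\textsc{Lift}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\OPT}{\textsc{Opt}}
\newenvironment{algo}[1]
 {\begin{center}\begin{minipage}{0.95\textwidth}\hrule\smallskip\textbf{Algorithm #1.}}
 {\smallskip\hrule\end{minipage}\end{center}}

\title{Online Line Chasing Below Ratio 2 in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{line chasing problem}, lines in $\R^d$ arrive one by one, and an online algorithm has to move onto each of them while keeping its total travel short. The best competitive ratios known so far were $2$ in the plane and $3$ in every higher dimension, and the best lower bound was $1.5358$.

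We prove that the optimal competitive ratio is the same in all dimensions $d\ge2$, and that it lies between $5/3$ and $11/6$. The upper bound combines a new algorithm for the plane with a lossless reduction from $\R^d$ to $\R^2$. The lower bound, more precisely $1.6679$, also improves the best known lower bound for convex body chasing in the plane.
\end{abstract}

\section{Introduction}

In \emph{convex body chasing}, a server starts at a point $P_0\in\R^d$ and receives closed convex sets $L_1,\dots,L_m\subseteq\R^d$, called requests. After seeing $L_t$, and before seeing any later request, it must move to a point $P_t\in L_t$. Its cost is $\sum_{t=1}^m|P_t-P_{t-1}|$, where $|\cdot|$ is the Euclidean norm. An online algorithm is \emph{$c$-competitive} if, on every input, its cost is at most $c$ times the length of the shortest path that starts at $P_0$ and visits the requests in order. \emph{Line chasing} is the case in which all requests are lines. We write $c^*_d$ for the infimum of the ratios achievable for line chasing in $\R^d$.

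Both problems go back to Friedman and Linial~\cite{FL}, who proved $\sqrt2\le c_2^*\le 28.53$. Antoniadis et al.~\cite{ABN} lowered the upper bound to $28.1$, and Sitters~\cite{Sitters} showed that a generalized work function algorithm has a constant ratio. Bienkowski, Byrka, Chrobak, Coester, Je\.z and Koutsoupias~\cite{BBC} then proved $1.5358\le c_d^*\le3$ for all $d\ge2$. Their algorithm remembers only the previous line. They showed that $3$ is optimal among such algorithms that are invariant under rotation, translation and scaling, and they expressed the belief that memory allows a smaller ratio.

For the plane, this belief was confirmed by progress on the general problem. Sellke~\cite{Sellke} showed that following the \emph{functional Steiner point} of the work function is $d$-competitive for convex body chasing in $\R^d$. Argue, Gupta, Guruganesh and Tang~\cite{AGGT} independently obtained ratio $O(d)$. Sellke's theorem gives $c_2^*\le2$, but it does not improve on $3$ when $d\ge3$. Argue, Gupta and Guruganesh~\cite{AGG} reduced the chasing of $k$-dimensional sets in any $\R^d$ to convex body chasing in $\R^{2k+1}$, which for lines gives $3$ once more. To our knowledge, the best bounds before this work were therefore
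\[
1.5358\le c_2^*\le 2,\qquad\qquad 1.5358\le c_d^*\le 3\quad(d\ge3).
\]

\subsection{Our results}

We remove the dependence on the dimension and improve both bounds. For every $d\ge2$ we prove
\[
\tfrac53\;<\;1.6679\;<\;c_d^*\;=\;c_2^*\;<\;\tfrac{11}{6}.
\]

In Section~\ref{sec:plane} we give an $11/6$-competitive algorithm for the plane. We take from Sellke~\cite{Sellke} the idea of expressing both the server's position and the potential as linear functionals of the conjugate of the work function. What is new is that we keep only a window of slopes along the current line, use weights that differ from those of the Steiner point, and analyze the movement along the line and across it jointly.

In Section~\ref{sec:dim} we show that \emph{every} planar algorithm extends to $\R^d$ with the same ratio. We project onto the plane used in~\cite{BBC}, which refines a suggestion of~\cite{FL}. The argument of~\cite{BBC} is specific to their memoryless algorithm. We make the projection work for algorithms with memory by rescaling the simulation in each step.

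In Section~\ref{sec:lower} we prove the lower bound, which also holds for randomized algorithms and in the presence of an additive constant. As in~\cite{BBC}, the adversary rotates the line about a possible position of the optimum. The construction of~\cite{BBC} uses one such pivot for two rotations before forcing the algorithm to a point, whereas ours keeps switching between two pivots that move. We do not determine the exact value of $c_2^*$.

\subsection{Other related work}

Chasing problems are metrical service systems~\cite{CL}, and hence special metrical task systems~\cite{BLS}. The first finite ratio for convex body chasing in all dimensions is due to Bubeck, Lee, Li and Sellke~\cite{BLLS}. The Steiner point entered the area through the nested case~\cite{BKLLS}. Christianson~\cite{Chr} recently proved an $\Omega(d)$ lower bound for convex body chasing in every norm, so Sellke's ratio is optimal up to a constant factor. That result is asymptotic in $d$ and uses requests of growing dimension. For chasing convex functions on the real line, a $2$-competitive algorithm is given in~\cite{BGK}.

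\section{An 11/6-Competitive Algorithm in the Plane}\label{sec:plane}

We start with the intuition. Let $w(y)$ be the least cost of serving the requests so far and ending at coordinate $y$ of the current line. The function $w$ is convex, and the derivative of its conjugate $\sup_y(sy-w(y))$ is the point at which $w$ has slope $s$. Our server stands at a weighted average of these points. Slopes close to $\pm1$ belong to remote points that are expensive to follow, so we keep only the slopes in
\[
I=[-s_0,s_0],\qquad s_0=\sin\tfrac\pi3=\tfrac{\sqrt3}2 .
\]
The algorithm stores an upper estimate of the conjugate on $I$.

\paragraph{Weights.}
Let $J=[-\pi/3,\pi/3]$ and
\[
b=\tfrac25,\qquad a=\frac{1-b\,(\pi/3+\sqrt3/4)}{\sqrt3}\in(0.2355,\,0.2356),\qquad E=1.2437 .
\]
Put $\mu(\theta)=a+b\cos\theta$, $\mu_0=\mu(\pi/3)=a+\frac15$ and $\nu_0=E-1/E\in(0.4396,\,0.43965)$. The value of $a$ is chosen so that $\int_J\mu(\theta)\cos\theta\,d\theta=1$. On $J$ we define an odd signed measure $\beta$ and an even positive measure $\nu$ by
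\[
\beta=b\sin\theta\,d\theta+\mu_0\,(\delta_{\pi/3}-\delta_{-\pi/3}),\qquad
\nu=\frac{\mu(\theta)}E\,d\theta+\nu_0\,(\delta_{\pi/3}+\delta_{-\pi/3}).
\]
Integration by parts gives, for every Lipschitz function $G$,
\begin{equation}\label{eq:parts}
\int G\,d\beta=\int_J G'(\theta)\mu(\theta)\,d\theta,\qquad\text{and in particular}\qquad\int\sin\theta\,d\beta=1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:mass}
\int\cos\theta\,d\nu=\frac1E+\nu_0=E,\qquad
\nu(J)=\frac{2\pi a/3+\sqrt3\,b}{E}+2\nu_0<1.8332<\frac{11}6 .
\end{equation}

\paragraph{Profiles.}
A \emph{profile} is a continuous convex function $g\colon I\to\R$. We define
\[
x(g)=\int g(\sin\theta)\,d\beta(\theta),\qquad \Phi(g)=-\int g(\sin\theta)\,d\nu(\theta).
\]
A profile always refers to a line with a chosen origin and orientation. When the origin is moved to the point with coordinate $z$, we replace $g(s)$ by $g(s)-zs$. When the orientation is reversed, we replace $g(s)$ by $g(-s)$. By~\eqref{eq:parts} and the symmetries of $\beta$ and $\nu$, these changes affect neither $\Phi(g)$ nor the point with coordinate $x(g)$.

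\begin{algo}{\Window}
Keep a line $L$ and a profile $g$, and stand at the point of $L$ with coordinate $x(g)$. Initially $L$ is any line with origin $P_0$, and $g=0$. On request $L'$, compute a profile $g'$ as follows, and move to the point of $L'$ with coordinate $x(g')$.
\begin{itemize}
\item If $L'$ is parallel to $L$ at distance $h\ge0$, give $L'$ the coordinates induced by orthogonal projection from $L$, and let $g'(s)=g(s)-h\sqrt{1-s^2}$.
\item Otherwise, take $L\cap L'$ as the origin of both lines. Orient them by unit vectors $e,e'$ that form an angle $\alpha\in(0,\pi/2]$. For $\theta\in J$, let
\[
g'(\sin\theta)=\min\{\,g(s): s\in I,\ \sin(\theta-\alpha)\le s\le\sin(\theta+\alpha)\,\}.
\]
\end{itemize}
\end{algo}

The minimum is over a nonempty set, since $s=\sin\theta\cos\alpha$ is admissible. With $s'=\sin\theta$, the condition $\sin(\theta-\alpha)\le s\le\sin(\theta+\alpha)$ is equivalent to
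\begin{equation}\label{eq:ellipse}
s=v\cdot e\quad\text{and}\quad s'=v\cdot e'\qquad\text{for some vector $v$ with $|v|\le1$}.
\end{equation}
Such pairs $(s,s')$ form a convex set, so $g'$ is convex. If $s^*$ minimizes $g$ on $I$, then the minimum defining $g'(s')$ is attained at the admissible $s$ nearest to $s^*$, so $g'$ is continuous. Thus $g'$ is a profile, as it clearly is in the parallel case too.

\begin{theorem}\label{thm:plane}
Algorithm \Window\ is $1.8332$-competitive, and hence $11/6$-competitive, for line chasing in $\R^2$.
\end{theorem}

The proof uses $\Phi$ as a potential. We first compare it with the optimum, and then establish the property of the weights that pays for the movement.

\begin{lemma}\label{lem:opt}
At any time, $\Phi(g)\le\nu(J)\cdot W$, where $W$ is the length of any path from $P_0$ that serves the requests so far.
\end{lemma}

\begin{proof}
We may assume that the path ends where it serves the last request, at coordinate $y$ of $L$. We claim that
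\begin{equation}\label{eq:inv}
g(s)\ge sy-W\qquad\text{for all }s\in I .
\end{equation}
This holds initially, and it is invariant under changes of coordinates. Suppose that the path continues from $A\in L$ to $A'\in L'$, with coordinates $y$ and $y'$. For parallel lines, Cauchy--Schwarz gives $|A'-A|\ge s(y'-y)+h\sqrt{1-s^2}$, so~\eqref{eq:inv} is preserved. For intersecting lines, let $g'(s')=g(s)$ with $s$ admissible, and take $v$ from~\eqref{eq:ellipse}. Then $|A'-A|\ge v\cdot(A'-A)=s'y'-sy$, so $g'(s')\ge s'y'-W-|A'-A|$. This proves~\eqref{eq:inv}. Integrating it against the even measure $\nu$ gives the lemma.
\end{proof}

For $\sigma\in[-\pi/3,\pi/3)$, define
\[
M(\sigma)=\int_\sigma^{\pi/3}\mu(\theta)\cos\theta\,d\theta,\qquad
N(\sigma)=\int_{(\sigma,\pi/3]}\cos\theta\,d\beta,\qquad
T(\sigma)=\int_{(\sigma,\pi/3]}\cos\theta\,d\nu .
\]

\begin{lemma}\label{lem:tail}
For every $\sigma\in[-\pi/3,\pi/3)$ we have $\sqrt{M(\sigma)^2+N(\sigma)^2}\le T(\sigma)$.
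\end{lemma}

\begin{proof}
Let $t=\sin^2\sigma\in[0,\frac34]$ and $z=2\int_0^\sigma\mu(\theta)\cos\theta\,d\theta$. Direct integration gives
\[
2M=1-z,\qquad 2N=a+\tfrac12-\tfrac25t,\qquad 2T=\frac{1-z}E+\nu_0=E-\frac zE .
\]
Hence $4(T^2-M^2)=(E^2-1)(1-z^2/E^2)$, and we have to show that $4N^2/(E^2-1)+z^2/E^2\le1$. Let $k=1.2712>2(a+b)$. Since $\sqrt{1-u^2}\le1-u^2/2-u^4/8$,
\[
|z|=2\int_0^{\sqrt t}\bigl(a+b\sqrt{1-u^2}\,\bigr)\,du\le\sqrt t\,\Bigl(k-\frac{2t}{15}-\frac{t^2}{50}\Bigr).
\]
It therefore suffices to prove $f\le1$ on $[0,\frac34]$, where
\[
f(t)=\frac{(0.7356-0.4\,t)^2}{E^2-1}+\frac{Q(t)}{E^2},\qquad Q(t)=t\Bigl(k-\frac{2t}{15}-\frac{t^2}{50}\Bigr)^2 .
\]
Expanding, $Q(t)=k^2t-\frac{4k}{15}t^2-(\frac k{25}-\frac4{225})t^3+\frac2{375}t^4+\frac1{2500}t^5$. Thus $Q''(t)\ge-0.678-0.199\,t>-0.83$ on $[0,\frac34]$. As $1.5467<E^2<1.5468$, we get $f''>\frac{0.32}{0.5468}-\frac{0.83}{1.5467}>0$. So $f$ is convex, and it is enough to check the endpoints:
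\[
f(0)<\frac{0.5412}{0.5467}<1,\qquad f(\tfrac34)<\frac{0.18975}{0.5467}+\frac{1.00912}{1.5467}<0.9996 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We show that every move, from $P\in L$ to $P'\in L'$, satisfies
\begin{equation}\label{eq:step}
|P'-P|\le\Phi(g')-\Phi(g).
\end{equation}
The potential starts at $0$, so summing~\eqref{eq:step} and applying Lemma~\ref{lem:opt} and~\eqref{eq:mass} proves the theorem.

If the lines are parallel, then $g'-g$ is even, so $x(g')=x(g)$ and the move costs $h$. By~\eqref{eq:mass}, the potential grows by $Eh\ge h$.

For intersecting lines, \eqref{eq:step} reads
\begin{equation}\label{eq:step2}
|x(g')\,e'-x(g)\,e|\le\Phi(g')-\Phi(g).
\end{equation}
We prove this for every profile $g$. Both sides are continuous under uniform convergence of $g$, so we may assume that $g$ is piecewise linear. Let $s^*$ be a minimizer of $g$. Then $g$ is a constant plus a nonnegative combination of \emph{hinges} $(s-s_1)_+$ with $s_1\in[s^*,s_0)$ and $(s_1-s)_+$ with $s_1\in(-s_0,s^*]$.

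All these functions are minimized at $s^*$. For each of them, the minimum in the update rule is therefore attained at the same point, namely the admissible $s$ nearest to $s^*$. So the map $g\mapsto g'$ acts linearly on this decomposition. Constants contribute zero to both sides of~\eqref{eq:step2}. By the triangle inequality, it remains to prove~\eqref{eq:step2} for a single hinge. Reversing both orientations if necessary, we may assume that the hinge is nondecreasing. Then, for some $\tau\in[-\pi/3,\pi/3)$,
\[
g(s)=(s-\sin\tau)_+,\qquad g'(\sin\theta)=\bigl(\sin(\theta-\alpha)-\sin\tau\bigr)_+ .
\]
We consider two cases.

\begin{description}
\item[Case 1.] $\alpha\le2\pi/3+\tau$. We turn the line gradually. For $\gamma\in[0,\alpha]$, let $e_\gamma$ be $e$ rotated by $\gamma$ towards $e'$, and put
\[
G_\gamma(\theta)=\bigl(\sin(\theta-\gamma)-\sin\tau\bigr)_+,\qquad x_\gamma=\int G_\gamma\,d\beta,\qquad\Phi_\gamma=-\int G_\gamma\,d\nu .
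\]
The functions $x_\gamma$ and $\Phi_\gamma$ are Lipschitz in $\gamma$. The curve $\gamma\mapsto x_\gamma e_\gamma$ joins $x(g)e$ to $x(g')e'$, and its speed is $\sqrt{x_\gamma^2+\dot x_\gamma^2}$, where the dot denotes $d/d\gamma$. It suffices to bound this speed by $\dot\Phi_\gamma$ for almost every $\gamma$.

By the case assumption, $\theta-\gamma\in[-\pi-\tau,\pi/3]$ for all $\theta\in J$. Hence $G_\gamma(\theta)>0$ exactly when $\theta>\tau+\gamma$. If $\tau+\gamma>\pi/3$, all quantities vanish. So suppose that $\gamma>0$ and $\tau+\gamma<\pi/3$. Let
\[
y(\theta)=\mathbf 1[\theta>\tau+\gamma]\,\frac{\cos(\theta-\gamma)}{\cos\theta}=\mathbf 1[\theta>\tau+\gamma]\,(\cos\gamma+\sin\gamma\tan\theta).
\]
Except at $\theta=\tau+\gamma$, which is not an atom of $\beta$ or $\nu$, we have $\partial_\theta G_\gamma=-\partial_\gamma G_\gamma=y(\theta)\cos\theta$. Using~\eqref{eq:parts},
\[
x_\gamma=\int_J y\,\mu\cos\theta\,d\theta,\qquad-\dot x_\gamma=\int y\cos\theta\,d\beta,\qquad\dot\Phi_\gamma=\int y\cos\theta\,d\nu .
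\]
The function $y$ jumps from $0$ to $\cos\tau/\cos(\tau+\gamma)>0$ and increases afterwards. So $y(\theta)=\int\mathbf 1[\theta>\sigma]\,d\rho(\sigma)$ for a finite positive measure $\rho$ on $[\tau+\gamma,\pi/3)$. The three integrals above then equal $\int M\,d\rho$, $\int N\,d\rho$ and $\int T\,d\rho$. By the triangle inequality and Lemma~\ref{lem:tail},
\[
\sqrt{x_\gamma^2+\dot x_\gamma^2}\le\int\sqrt{M^2+N^2}\,d\rho\le\int T\,d\rho=\dot\Phi_\gamma .
\]

\item[Case 2.] $\alpha>2\pi/3+\tau$. Then $\alpha>\pi/3$ and $\tau<-\pi/6$. Put
\[
\chi=\tfrac\pi2+\tau\in[\tfrac\pi6,\tfrac\pi3),\qquad u=\cos\chi=-\sin\tau\in(\tfrac12,s_0],\qquad\zeta=\alpha-\tfrac\pi2\in(\chi-\tfrac\pi3,0].
\]
We can write
\begin{align*}
g(\sin\theta)&=\sin\theta+u+H_0(\theta),&H_0(\theta)&=(-u-\sin\theta)_+,\\
g'(\sin\theta)&=\sin(\theta-\alpha)+u+H(\theta),&H(\theta)&=(\cos(\theta-\zeta)-u)_+ .
\end{align*}
The support $[\zeta-\chi,\zeta+\chi]$ of $H$ lies in the interior of $J$, so it avoids the atoms of $\beta$ and $\nu$.

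We first bound the cost. Write $x=x(g)$ and $x'=x(g')$. By~\eqref{eq:parts} we have $x=M(\tau)$. Since $\tau<0$ and $\mu\ge\mu_0$ on $J$, this gives $\frac12\le x\le1-\mu_0(s_0-u)$. Using $\sin\zeta=-\cos\alpha$, we also get
\[
x'=\cos\alpha+b\int_J H(\theta)\sin\theta\,d\theta=\bigl(1-b\,(\chi-\sin\chi\cos\chi)\bigr)\cos\alpha .
\]
Hence $0\le x'\le\cos\alpha\le2x\cos\alpha$, and therefore $|x'e'-xe|^2=x^2+x'(x'-2x\cos\alpha)\le x^2$.

It remains to show that the potential grows by at least $x$. Let
\[
K(u)=\int_{-\pi/2}^{\pi/2}(\cos\omega-u)_+\,d\omega=2(\sin\chi-\chi\cos\chi),
\]
which is a convex function of $u$. The density of $\nu$ is at most $(a+b)/E<0.512$, and $H_0(-\pi/3)=s_0-u$. By~\eqref{eq:mass},
\[
\Phi(g')-\Phi(g)=E\sin\alpha+\int H_0\,d\nu-\int H\,d\nu\;\ge\;Es_0+\nu_0(s_0-u)-0.512\,K(u).
\]
As $Es_0>1.077$ and $\nu_0+\mu_0>0.875$, we obtain
\[
\Phi(g')-\Phi(g)-x\;\ge\;0.077+0.875\,(s_0-u)-0.512\,K(u).
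\]
The right-hand side is concave in $u$. It is positive at $u=s_0$, where $K=1-\pi\sqrt3/6<0.094$, and at $u=\frac12$, where $K=\sqrt3-\pi/3<0.685$. So it is positive on $[\frac12,s_0]$, which proves~\eqref{eq:step2}.\qedhere
\end{description}
\end{proof}

\section{An Algorithm for Arbitrary Dimension}\label{sec:dim}

We now turn any planar algorithm $\calA$ into an algorithm for $\R^d$. In each step we project the previous line onto a plane containing the server and the new request. This fixes the server and does not lengthen the adversary's move. However, it shrinks the previous line, so that the history stored by $\calA$ no longer fits. We compensate by magnifying the new request, and all later ones, before passing them to $\calA$.

We say that a map $\psi$ has \emph{scale} $r>0$ if $|X-Y|=r\,|\psi(X)-\psi(Y)|$ for all $X,Y$ in its domain.

\begin{algo}{\Lift$(\calA)$}
Keep a line $L$ through the current position $P$, a run of $\calA$ in $\R^2$, and a map $\varphi\colon L\to\R^2$ of some scale $r$ that sends $P$ to the current position of $\calA$. Initially $L$ is any line through $P_0$, $r=1$, and the run starts at $\varphi(P_0)$.

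On request $L'$, choose a plane $U$ containing $P$ and $L'$. Let $\Pi$ be the orthogonal projection onto $U$, and let $\kappa\in[0,1]$ be the factor by which $\Pi$ multiplies distances on $L$.
\begin{itemize}
\item If $\kappa>0$, let $r'=\kappa r$. Choose $\psi\colon U\to\R^2$ of scale $r'$ with $\psi(\Pi X)=\varphi(X)$ for all $X\in L$.
\item If $\kappa=0$, let $r'=1$. Choose an isometry $\psi\colon U\to\R^2$ and start a new run of $\calA$ at $\psi(P)$.
\end{itemize}
Give the request $\psi(L')$ to $\calA$, and move to the preimage under $\psi$ of its answer. Replace $L,\varphi,r$ by $L',\psi|_{L'},r'$.
\end{algo}

In the first case, $\Pi X\mapsto\varphi(X)$ is a map of scale $\kappa r$ on the line $\Pi L$. It extends to $U$ with the same scale, so $\psi$ exists. In both cases $\psi(P)$ is the position of $\calA$ before the request, because $\Pi P=P$.

\begin{theorem}\label{thm:dim}
If $\calA$ is $c$-competitive for line chasing in $\R^2$, then \Lift$(\calA)$ is $c$-competitive for line chasing in $\R^d$, for every $d\ge2$.
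\end{theorem}

\begin{proof}
Fix an offline solution $A_0=P_0,A_1,\dots,A_m$ with $A_t\in L_t$. Let $\psi_t$ and $\Pi_t$ be the maps used in step $t$, and let $r_t$ be the scale of $\psi_t$. Consider the steps $i,\dots,j$ that belong to one run of $\calA$. Then $r_i\ge r_{i+1}\ge\dots\ge r_j>0$.

Let $a_t$ be the cost of $\calA$ in step $t$, and let $b_t=|\psi_t(A_t)-\psi_t(\Pi_tA_{t-1})|$. The cost of \Lift$(\calA)$ in step $t$ is $r_ta_t$. Since $\Pi_tA_t=A_t$, we also have
\begin{equation}\label{eq:proj}
r_tb_t=|A_t-\Pi_tA_{t-1}|\le|A_t-A_{t-1}| .
\end{equation}

We have $\Pi_iA_{i-1}=P_{i-1}$, either because $i=1$ or because $\Pi_i$ maps the whole previous line to $P_{i-1}$. Thus $\psi_i(\Pi_iA_{i-1})$ is the starting point of the run. For $i<t\le j$, the choice of $\psi_t$ gives $\psi_t(\Pi_tA_{t-1})=\psi_{t-1}(A_{t-1})$. So the points $\psi_t(A_t)$ form a feasible solution of the planar instance, with step lengths $b_i,\dots,b_j$. As $\calA$ is $c$-competitive on every prefix of this instance,
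\[
S_k:=\sum_{t=i}^k(a_t-c\,b_t)\le0\qquad\text{for }i\le k\le j .
\]
Summation by parts yields
\[
\sum_{t=i}^jr_t(a_t-c\,b_t)=r_jS_j+\sum_{k=i}^{j-1}(r_k-r_{k+1})S_k\le0 .
\]
Adding this over all runs and applying~\eqref{eq:proj} completes the proof.
\end{proof}

Every planar instance is also an instance in $\R^d$, so $c_d^*\ge c_2^*$. Theorems~\ref{thm:plane} and~\ref{thm:dim} now give the following.

\begin{corollary}
For every $d\ge2$ we have $c_d^*=c_2^*$, and \Lift$(\Window)$ is $11/6$-competitive in $\R^d$.
\end{corollary}

The proof of Theorem~\ref{thm:dim} is unchanged if each request is a segment of $L'$ and $\calA$ receives the image of that segment. Taking for $\calA$ Sellke's $2$-competitive planar algorithm~\cite{Sellke}, we obtain ratio $2$ for chasing segments in any dimension. The reduction of~\cite{AGG} gives $3$ for this problem.

\section{Lower Bound for Arbitrary Algorithms}\label{sec:lower}

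Our adversary maintains a row of markers on the current line, each of them the endpoint of an offline path. It rotates the line in small steps about one of the two extreme markers, and at random times it switches to the other one. The switching probability is tuned so that the expected width of the row stays constant.

\begin{theorem}\label{thm:lower}
For every $\theta\in(0,\pi/2)$, no online algorithm for line chasing in $\R^2$ has competitive ratio smaller than
\[
R(\theta)=\frac1{\sqrt{\cos^2\theta+(\sin\theta-\theta\cos\theta)^2}} .
\]
This holds even for randomized algorithms and with an additive constant allowed. In particular, $c_2^*\ge R(1.11)>1.6679$.
\end{theorem}

\begin{proof}
We construct a distribution over inputs and compare the expected cost $\ALG$ of a deterministic algorithm with the expected optimum $\OPT$. The randomized case follows by averaging over the algorithm's random bits.

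Fix $n\ge2$. Let $\alpha=2\theta/n$, and for $0\le j\le n$ let $\theta_j=-\theta+j\alpha$ and $c_j=\cos\theta_j$. Note that $c_j=c_{n-j}\ge c_0>0$. Define
\[
\kappa=\frac{c_0}{\sum_{i=1}^{n-1}(c_i-c_0)},\qquad\varepsilon=\frac\kappa{1+\kappa},\qquad U_j=\kappa\sum_{i=1}^j(c_i-c_0),\qquad U_{-1}=0 .
\]
Then $U_0=0$ and $U_{n-1}=U_n=c_0$. For $0\le j\le n$ we have
\begin{equation}\label{eq:U}
U_j+U_{n-1-j}=c_0,\qquad(1-\varepsilon)(U_j-U_{j-1})=\varepsilon\,(c_j-c_0).
\end{equation}

The sequence $U_j/c_j$ is nondecreasing, and it goes from $0$ to $1$. Indeed, the inequality $U_j/c_j\ge U_{j-1}/c_{j-1}$ is clear if $c_j\le c_{j-1}$. Otherwise $U_{j-1}\le\kappa(j-1)c_{j-1}$, and concavity of the cosine gives $(j-1)(c_j-c_{j-1})\le c_j-c_0$. Together these imply $U_{j-1}(c_j-c_{j-1})\le c_{j-1}(U_j-U_{j-1})$, which is the required inequality.

\paragraph{The requests.}
Let $\eta_1,\dots,\eta_{m+1}\in\{+1,-1\}$ be a Markov chain in which $\eta_1$ is uniform and $\eta_{t+1}=-\eta_t$ with probability $\varepsilon$. The current line carries markers with coordinates $y_0\le\dots\le y_n$. Marker $j$ is the endpoint of a path of length $W_j$ that starts at $P_0$ and serves all requests so far.

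We start on a fixed line $L_0$ with origin $P_0$. We set $y_j=U_j/c_j$ if $\eta_1=+1$, and $y_j=1-U_{n-j}/c_j$ if $\eta_1=-1$. In both cases $W_j=y_j\in[0,1]$.

The \emph{pivot} of step $t$ is marker $0$ if $\eta_t=+1$, and marker $n$ if $\eta_t=-1$. Let $z_t$ be its coordinate before the step. For $t\le m$, the request $L_t$ is obtained by rotating $L_{t-1}$, together with its coordinates, counterclockwise by $\alpha$ about the pivot.

If $\eta_t=+1$, then marker $0$ stays where it is. For $j\ge1$, the new marker $j$ extends the path of the old marker $j-1$ by one segment:
\begin{equation}\label{eq:markers}
y_j'-y_0=(y_{j-1}-y_0)\,\frac{c_{j-1}}{c_j},\qquad W_j'=W_{j-1}+(y_{j-1}-y_0)\,\frac{\sin\alpha}{c_j}.
\end{equation}
The length of the segment follows from the law of cosines, since $c_{j-1}/c_j=\cos\alpha+\sin\alpha\tan\theta_j$. This ratio is positive and increasing in $j$, so the markers stay in order. If $\eta_t=-1$, we apply the mirror image of this rule, in which indices $j$ become $n-j$ and coordinates change sign.

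The last request $L_{m+1}$ is the line perpendicular to $L_m$ through the pivot of step $m+1$.

\paragraph{The expected configuration.}
We claim that before each step $t$,
\begin{equation}\label{eq:shape}
\Ex[(y_j-y_0)c_j\mid\eta_t=+1]=U_j,\qquad\Ex[(y_n-y_j)c_j\mid\eta_t=-1]=U_{n-j}.
\end{equation}
This holds for $t=1$. Suppose that it holds for some $t\le m$. By~\eqref{eq:markers}, the markers after step $t$ satisfy
\[
\Ex[(y_j'-y_0')c_j\mid\eta_t=+1]=U_{j-1},\qquad\Ex[(y_n'-y_j')c_j\mid\eta_t=-1]=U_{n-1-j}.
\]
Since $U_{n-1}=c_0=c_n$, the width $w_t=y_n'-y_0'$ has expectation $1$ given either value of $\eta_t$. Conditioned on $\eta_t$, the new markers are independent of $\eta_{t+1}$. Also, $\Pr[\eta_t=+1\mid\eta_{t+1}=+1]=1-\varepsilon$. Hence
\[
\Ex[(y_j'-y_0')c_j\mid\eta_{t+1}=+1]=(1-\varepsilon)U_{j-1}+\varepsilon\,(c_j-U_{n-1-j})=U_j ,
\]
where the last equality uses~\eqref{eq:U}. The other identity is symmetric. This proves~\eqref{eq:shape}, and it shows that $\Ex w_t=1$ for $1\le t\le m$.

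\paragraph{The cost of the algorithm.}
Define $\phi\in(0,\pi)$ by $\cot\phi=(\cos\alpha-1+2\varepsilon)/\sin\alpha$, and let $p=\sin\phi$. Then $\sin(\phi-\alpha)=(1-2\varepsilon)p$.

Let $x_t$ be the coordinate of the algorithm's point $P_t$ on $L_t$, and put $D_t=\eta_{t+1}(x_t-z_{t+1})$ for $0\le t\le m$. Fix $1\le t\le m$, and let $e,e'$ be the unit directions of $L_{t-1}$ and $L_t$. As $e'$ is $e$ rotated by $\alpha$, there is a unit vector $\lambda$ with $\lambda\cdot e=-\eta_t\sin\phi$ and $\lambda\cdot e'=-\eta_t\sin(\phi-\alpha)$. Thus
\[
|P_t-P_{t-1}|\ge\lambda\cdot(P_t-P_{t-1})=p\,D_{t-1}-p\,(1-2\varepsilon)\,\eta_t(x_t-z_t).
\]
If $\eta_{t+1}=\eta_t$, then $z_{t+1}=z_t$, and otherwise $z_{t+1}=z_t+\eta_tw_t$. Since $x_t$, $z_t$ and $w_t$ are determined by $\eta_1,\dots,\eta_t$,
\[
\Ex[D_t\mid\eta_1,\dots,\eta_t]=(1-2\varepsilon)\,\eta_t(x_t-z_t)+\varepsilon w_t .
\]
It follows that $\Ex|P_t-P_{t-1}|\ge p\,(\Ex D_{t-1}-\Ex D_t+\varepsilon)$. We have $D_0\ge0$, and the last request costs at least $|D_m|\ge pD_m$. Summing over all steps gives
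\begin{equation}\label{eq:alg}
\Ex\,\ALG\ge p\,\varepsilon\,m .
\end{equation}

\paragraph{The cost of the optimum.}
For the markers after step $t$, where $0\le t\le m$, let
\[
Z_t=\frac{W_*}\varepsilon+\sum_{j=1}^{n-1}W_j ,
\]
where $W_*$ is the path length of the pivot of step $t+1$. This is a weighted sum of path lengths with total weight $\Omega=n-1+1/\varepsilon$, so $Z_0\le\Omega$.

Suppose that $\eta_t=+1$; the other case is symmetric. Then $W_0'=W_0$, and by~\eqref{eq:markers},
\[
\Ex[Z_t\mid\eta_1,\dots,\eta_t]=\frac{1-\varepsilon}\varepsilon\,W_0+\sum_{j=1}^nW_j'=Z_{t-1}+\sum_{j=1}^n(y_{j-1}-y_0)\frac{\sin\alpha}{c_j}.
\]
Using~\eqref{eq:shape}, the identity $\sin\alpha/(c_{j-1}c_j)=\tan\theta_j-\tan\theta_{j-1}$, and summation by parts, we get
\[
\Ex[Z_t-Z_{t-1}]=\sum_{j=1}^nU_{j-1}(\tan\theta_j-\tan\theta_{j-1})=c_0\tan\theta-\kappa\sum_{j=1}^{n-1}(c_j-c_0)\tan\theta_j=\sin\theta .
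\]
The last sum vanishes by the symmetry $j\leftrightarrow n-j$.

After step $m$, some marker has path length at most $Z_m/\Omega$. From that marker, the last request can be served at cost at most $w_m$. Therefore
\begin{equation}\label{eq:opt}
\Ex\,\OPT\le2+\frac{m\sin\theta}\Omega .
\end{equation}

\paragraph{The ratio.}
Letting $m\to\infty$ in~\eqref{eq:alg} and~\eqref{eq:opt} shows that the competitive ratio is at least
\[
\frac{p\,\varepsilon\,\Omega}{\sin\theta}=\frac{p\,\bigl(1+(n-1)\varepsilon\bigr)}{\sin\theta},
\]
whatever the additive constant. Now let $n\to\infty$, and write $\Delta=\sin\theta-\theta\cos\theta>0$. The Riemann sum $\alpha\sum_i(c_i-c_0)$ tends to $2\Delta$, so $2\varepsilon/\alpha\to\cos\theta/\Delta$. Consequently,
\[
\cot\phi\to\frac{\cos\theta}\Delta,\qquad p\to\frac\Delta{\sqrt{\Delta^2+\cos^2\theta}},\qquad1+(n-1)\varepsilon\to1+\frac{\theta\cos\theta}\Delta=\frac{\sin\theta}\Delta .
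\]
The bound thus tends to $R(\theta)$. For $\theta=1.11$ we have $0<\cos\theta<0.44467$ and $\Delta<0.40213$. Hence $\cos^2\theta+\Delta^2<0.35945$, and $R(\theta)>1.6679$.
\end{proof}

\section{Final Comments}

The optimal ratio for line chasing is a single constant, independent of the dimension, in the interval $(1.6679,\,1.8332]$. Its exact value remains open. By Theorem~\ref{thm:dim}, it suffices to find it in the plane.

We suspect, but have not proved, that neither end of the interval is tight. Our analysis of \Window\ pays for each hinge separately. This is wasteful when different hinges push the server in different directions, and a potential that is nonlinear in the profile could exploit it. In the lower bound, the switching probability and the angle $\phi$ are constants. Letting them depend on the current arrangement of the markers should give a stronger adversary.

For convex body chasing in the plane, Theorem~\ref{thm:lower} and~\cite{Sellke} place the optimal ratio between $1.6679$ and $2$. We do not know whether general convex sets are strictly harder to chase there than lines.

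\end{document}
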